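\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\NEXP}{\textsf{NEXP}}
\newcommand{\zn}{\mathbb{Z}}
\newcommand{\qn}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
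\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\act}{\xrightarrow}
\newcommand{\supp}[1]{\llbracket #1\rrbracket}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\newcommand{\lin}{\mathsf{in}}
\newcommand{\lout}{\mathsf{out}}
\newcommand{\lmid}{\mathsf{mid}}
\newcommand{\again}{\mathsf{again}}
\newcommand{\blow}{\mathsf{blow}}
\newcommand{\done}{\mathsf{done}}

\title{A Complete Classification of Decision Problems\\ for Affine Continuous VASS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Continuous VASS relax vector addition systems with states (VASS) by letting transitions fire fractionally. Affine continuous VASS add matrix updates, which model operations such as resets, transfers and doubling. Balasubramanian (LICS 2024) studied their reachability, coverability and state-reachability problems according to the class of integer matrices allowed. For one family of classes, the decidability of coverability and the complexity of state-reachability were left open, as was the classification for rational matrices.

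We settle all three questions. For a class of integer matrices, coverability is decidable exactly when every matrix is non-negative and has non-zero permanent. For a class of rational matrices, it is decidable exactly when every matrix is non-negative and each of its irreducible diagonal blocks is a permutation matrix or has spectral radius greater than one. In the decidable cases, coverability is \NP-complete if all diagonal entries are positive and \NEXP-complete otherwise. We also locate the border between \NP-complete and \PSPACE-complete state-reachability. As a result, the decidability and the exact complexity of all three problems are determined for every class of rational matrices.
\end{abstract}

\section{Introduction}

Vector addition systems with states (VASS) are a standard model of concurrent computation. They are finite automata with non-negative integer counters, updated by instructions $\bx \leftarrow \bx+\bb$. Their reachability problem is Ackermann-complete~\cite{CO21,Ler21,LS19}, which has motivated the study of cheaper over-approximations. One of these is the \emph{continuous semantics}, where counters hold non-negative rationals and each update is scaled by a freely chosen fraction $\alpha\in(0,1]$. Under this semantics reachability is \NP-complete~\cite{BH17}.

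Resetting, transferring or doubling a counter requires a matrix update. Balasubramanian~\cite{Bal24} therefore introduced \emph{affine continuous VASS}, with instructions $\bx\leftarrow\bA\bx+\alpha\bb$, and asked how reachability, coverability and state-reachability depend on the class from which the integer matrices $\bA$ are drawn. That paper classifies reachability completely. It shows that coverability is undecidable if some matrix has a negative entry, a zero row or a zero column, and decidable if all matrices are permutation matrices. The remaining classes form the \emph{weighted/overlapping family}. Within this family, coverability was solved only for classes in which all diagonal entries are positive. For the other classes of the family its decidability was left open, and state-reachability was only placed between \NP{} and \PSPACE. The same paper also asks for a classification over rational matrices. Together, these problems amount to the following question.
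\begin{quote}
For an arbitrary class of rational matrices, which of the three problems are decidable, and at what cost?
\end{quote}

\subsubsection*{Our contribution.}
We answer this question for every class.

\paragraph*{Coverability.}
For integer classes, coverability is decidable if and only if every matrix is non-negative and has non-zero permanent. The weighted/overlapping family therefore contains both decidable and undecidable classes. For rational classes the magnitudes of the entries matter as well, and the criterion is stated in terms of spectral radii.

\paragraph*{Computational complexity.}
When coverability is decidable, it is \NP-complete if every diagonal entry of every matrix is positive, and \NEXP-complete otherwise. When state-reachability is decidable, it is \NP-complete if no matrix can change the support of a non-negative vector without increasing its size, and \PSPACE-complete otherwise. These two borders are different. For the class generated by $(x,y,z)\leftarrow(y+z,\,x+z,\,x+y)$, state-reachability is \NP-complete, coverability is \NEXP-complete and reachability is undecidable.

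\paragraph*{Reachability and state-reachability.}
The decidability borders found in~\cite{Bal24} for these two problems remain valid over the rationals.

\subsubsection*{Related work.}
The closest work is~\cite{Bal24}, whose model and questions we take over. Classes of matrices were defined by Blondin and Raskin~\cite{BR21}, who classified reachability under the usual and the integer semantics. Under the usual semantics, the complexity of coverability has been studied for matrices that dominate the identity~\cite{BFP12} and for invertible matrices (see~\cite{SS24}). Non-negative integer matrices of both kinds have non-zero permanent, so their continuous counterparts lie on the decidable side of our classification. The continuous semantics has also been studied with a pushdown stack~\cite{BMTZ24} and in fixed dimension~\cite{ABO26}.

\subsubsection*{Our techniques.}

\paragraph*{Closing a class under permutations.}
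A class need not contain any permutation matrix other than the identity. Nevertheless, if $\bA$ is in the class and $\bP$ is a permutation matrix, then some power of $\bP\bA$ is in the class. Together with the Perron--Frobenius theorem, this yields two alternatives. In the first, some matrix irreversibly drains a counter, and we simulate zero-tests using complementary and dummy counters, in the manner of~\cite{BR21,Bal24}. In the second, the rows of every matrix can be permuted so that its diagonal is positive. We then store the accumulated permutation in the control state, as is done for permutation classes in~\cite{BR21,Bal24}.

\paragraph*{Short witnesses for coverability.}
For matrices with positive diagonal, we show that coverability has witnesses made of polynomially many steps and accelerated cycles. The separation of pumped counters from those that behave as in a continuous VASS is due to~\cite{Bal24}. The use of a forward and a backward phase comes from~\cite{FH15,BH17}. The argument of~\cite{Bal24} relies on the inequality $\bA\bu\ge\bu$, which fails for rational matrices. We replace it by a spectral argument and give a self-contained proof.

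\paragraph*{Fuses.}
The \NEXP{} lower bound of~\cite{Bal24} stores Boolean variables in the supports of counters. That encoding breaks down for matrices that can only change a support by making it larger. We instead use a zero diagonal entry to build a \emph{fuse}, which permits a transition once and can be restored by a transition fired with fraction exactly~$1$. Fractions can be forced to be $1$ by a controlling counter~\cite{BMTZ24}, provided that the number of firings is bounded. In our construction the fuses bound the number of firings, and the controlling counters guarantee that the fuses are restored. We resolve this circularity with nested loops, in the spirit of Lipton's construction~\cite{Lip76}.

\subsubsection*{Organization of the paper.}
Section~\ref{sec:prelims} defines the model and states the results. Sections~\ref{sec:undec}, \ref{sec:dec} and~\ref{sec:lower} contain the undecidability results, the upper bounds and the lower bounds, respectively. Section~\ref{sec:conclusion} concludes. A routine simulation of Turing machines is given in the appendix.

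\section{Preliminaries}\label{sec:prelims}

We write $[k]=\{1,\dots,k\}$ and $\qn_+$ for the non-negative rationals. The \emph{support} of a vector $\bv$ is $\supp{\bv}=\{i:\bv(i)\neq0\}$. The $i$-th unit vector is $\be_i$. For a set $S$ of indices, $\bone_S$ is its indicator vector, $\bv_S$ is the restriction of $\bv$ to $S$, and $\bA_S$ is the principal submatrix of $\bA$ on $S$. All matrices are square, and $\rho(\bA)$ is the spectral radius of $\bA$. A matrix or vector is \emph{non-negative} (resp.\ \emph{positive}) if all its entries are. A \emph{self-loop matrix} is a non-negative matrix whose diagonal entries are all positive.

\subsubsection*{Non-negative matrices.}
The \emph{graph} of a non-negative matrix $\bA$ has an edge $j\to i$ whenever $\bA(i,j)>0$. We let $\bA[S]$ be the set of successors of $S$ in this graph. Thus $\supp{\bA\bu}=\bA[\supp{\bu}]$ for $\bu\ge\bzero$, and $(\bA\bB)[S]=\bA[\bB[S]]$. By Hall's marriage theorem, the following are equivalent for a non-negative matrix $\bA$:
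\begin{itemize}
\item $\bA$ has non-zero permanent;
\item $\bP\bA$ is a self-loop matrix for some permutation matrix $\bP$;
\item $|\bA[S]|\ge|S|$ for every $S$.
\end{itemize}

A \emph{component} of $\bA$ is a strongly connected component $K$ of its graph, and $\bA_K$ is its \emph{block}. An index that lies on no cycle forms a component with block $(0)$. Paths between indices of $K$ stay in $K$. Hence $(\bA^n)_K=(\bA_K)^n$, and the components of $(\bA_K)^n$ are components of $\bA^n$.

We use the following parts of the Perron--Frobenius theory~\cite{BP94}. Let $\bB$ be a non-negative matrix with a strongly connected graph.
\begin{description}
\item[(PF1)] There is a positive real vector $\bw$ with $\bw^\top\bB=\rho(\bB)\bw^\top$. In particular, $\rho(\bB)$ is an average, with positive weights, of the row sums of $\bB$.
\item[(PF2)] Suppose $\bB$ has size at least $2$, and let $h$ be the gcd of its cycle lengths. The indices split into non-empty sets $K_0,\dots,K_{h-1}$ such that every edge goes from some $K_i$ to $K_{(i+1)\bmod h}$. For all large $m$, the matrix $\bB^{hm}$ is block diagonal along these sets, and each block is positive with spectral radius $\rho(\bB)^{hm}$.
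\item[(PF3)] If $\bB$ is a self-loop matrix, then $\bB^n/\rho(\bB)^n$ converges to a positive matrix.
\end{description}

\subsubsection*{Affine continuous VASS.}
An \emph{affine continuous VASS} with $d$ counters is a pair $\cM=(Q,T)$, where $Q$ is a finite set of states and $T\subseteq Q\times\qn^{d\times d}\times\zn^d\times Q$ is a finite set of transitions. This is the model of~\cite{Bal24}, except that we allow rational matrices. A \emph{configuration} $p(\bu)$ consists of a state $p$ and a vector $\bu\in\qn_+^d$. For a transition $t=(p,\bA,\bb,q)$ and a rational \emph{fraction} $\alpha\in(0,1]$, there is a \emph{step}
\[
p(\bu)\act{\alpha t}q(\bv)\qquad\text{if}\qquad \bv=\bA\bu+\alpha\bb\ge\bzero .
\]
We call $\bb$ the \emph{additive update} of $t$. A \emph{run} is a finite sequence of consecutive steps, and it is \emph{cyclic} if it starts and ends in the same state. A \emph{continuous VASS} is a machine that uses only the identity matrix.

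\subsubsection*{Classes of matrices.}
Following~\cite{BR21}, a \emph{class} is a set $\cC$ of rational matrices that contains all identity matrices and is closed under
\begin{itemize}
\item multiplication of matrices of equal size,
\item extension, $\bA\mapsto\sm{\bA&\bzero\\ \bzero&\bI}$, and
\item renaming, $\bA\mapsto\bP\bA\bP^{-1}$ for any permutation matrix $\bP$.
\end{itemize}
A \emph{$\cC$-continuous VASS} is an affine continuous VASS whose matrices lie in $\cC$. By extension and renaming, such a machine can apply a $k\times k$ matrix of $\cC$ to any $k$-tuple of distinct counters and leave the others unchanged. We call such a tuple a \emph{register}. We speak of an \emph{integer}, \emph{non-negative}, \emph{self-loop} or \emph{permutation} class if all its matrices are of that kind. The \emph{identity class} contains only identity matrices.

\subsubsection*{Decision problems.}
Fix a class $\cC$. The input of each problem is a $\cC$-continuous VASS with configurations $p(\bu)$ and $q(\bv)$, and numbers are written in binary. Membership of the matrices in $\cC$ is a promise.
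\begin{quote}
\textbf{Reachability:} Is there a run from $p(\bu)$ to $q(\bv)$?\\
\textbf{Coverability:} Does $p(\bu)$ \emph{cover} $q(\bv)$, i.e., reach some $q(\bv')$ with $\bv'\ge\bv$?\\
\textbf{State-reachability:} Does $p(\bu)$ cover $q(\bzero)$?
\end{quote}
State-reachability is a special case of coverability. Coverability reduces to reachability in polynomial time, by adding a final state with loops that decrement the counters.

\subsection{Contribution Part I: Decidability results}

We begin with the case left open in~\cite{Bal24}.

\begin{theorem}\label{thm:int}
The coverability problem for an integer class $\cC$ is decidable if and only if every matrix of $\cC$ is non-negative and has non-zero permanent.
\end{theorem}

For rational classes we need the following notion.

\begin{definition}
A non-negative matrix is \emph{leaky} if it has a component whose block is not a permutation matrix and has spectral radius at most $1$. A class is \emph{leak-free} if it is non-negative and contains no leaky matrix.
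\end{definition}

\begin{theorem}\label{thm:cov}
The coverability problem for a class $\cC$ is decidable if and only if $\cC$ is leak-free.
\end{theorem}

\begin{example}
Consider the class generated by $\sm{\lambda&\lambda\\ \lambda&\lambda}$ for a rational $\lambda>0$. If $\lambda\le1/2$, the generator is leaky. Suppose $\lambda>1/2$. A matrix of the class is a product of copies of the generator acting on pairs of counters. It is block diagonal along the connected components of the graph formed by these pairs. Each block is either $(1)$ or has all row sums greater than $1$, so the matrix is not leaky by (PF1). Hence coverability is decidable exactly when $\lambda>1/2$.
\end{example}

The next theorem is proved for integer classes in~\cite{Bal24}. For state-reachability the arguments given there carry over unchanged.

\begin{theorem}\label{thm:reach}
For any class $\cC$, reachability is decidable if and only if $\cC$ is a permutation class, and state-reachability is decidable if and only if $\cC$ is non-negative.
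\end{theorem}

\subsection{Contribution Part II: Complexity results}

\begin{theorem}\label{thm:cov-complexity}
Let $\cC$ be a leak-free class. The coverability problem for $\cC$ is \NP-complete if $\cC$ is a self-loop class, and \NEXP-complete otherwise.
\end{theorem}

\begin{definition}
A non-negative matrix $\bA$ is \emph{shifting} if $\bA[S]\ne S$ and $|\bA[S]|\le|S|$ for some set $S$. A class is \emph{shift-free} if it is non-negative and contains no shifting matrix.
\end{definition}

\begin{theorem}\label{thm:state-complexity}
Let $\cC$ be a non-negative class. The state-reachability problem for $\cC$ is \NP-complete if $\cC$ is shift-free, and \PSPACE-complete otherwise.
\end{theorem}

Reachability is \NP-complete for the identity class~\cite{BH17} and \NEXP-complete for every other permutation class~\cite{Bal24}. Self-loop matrices are never shifting, whereas all permutation matrices other than the identity are. Every class therefore falls into exactly one row of Table~\ref{table:results}.

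\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|l|c|c|c|c|}
\hline
\textbf{Class} & \textbf{Example} & \textbf{Reach} & \textbf{Cover} & \textbf{State-reach}\\ \hline
not non-negative & $(-1)$ & Undec. & Undec. & Undec.\\ \hline
non-negative, neither leak-free nor shift-free & $\sm{1&1&0\\0&0&1\\0&0&1}$ & Undec. & Undec. & \PSPACE-c\\ \hline
shift-free, not leak-free & $(1/2)$ & Undec. & Undec. & \NP-c\\ \hline
leak-free, not shift-free, not permutation & $\sm{0&1\\1&1}$ & Undec. & \NEXP-c & \PSPACE-c\\ \hline
leak-free, shift-free, not self-loop & $\sm{0&1&1\\1&0&1\\1&1&0}$ & Undec. & \NEXP-c & \NP-c\\ \hline
leak-free, self-loop, not identity & $(2)$ & Undec. & \NP-c & \NP-c\\ \hline
permutation, not identity & $\sm{0&1\\1&0}$ & \NEXP-c & \NEXP-c & \PSPACE-c\\ \hline
identity & $(1)$ & \NP-c & \NP-c & \NP-c\\ \hline
\end{tabular}
\caption{The complete classification. Each example matrix generates a class of the given type. The integer classes left open in~\cite{Bal24} are spread over rows 2, 4 and 5. Row 3 contains no integer class.}
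\label{table:results}
\end{table}

Among non-negative matrices, having non-zero permanent, being a self-loop matrix and not being shifting are all preserved by the class operations. This is immediate from their descriptions in terms of the sets $\bA[S]$. Hence the row of an integer class can be read off from any set of generators.

\section{Undecidability results}\label{sec:undec}

All our undecidability results use one reduction, which we describe first.

\subsection{Simulating zero-tests}\label{subsec:template}

A \emph{paired machine} is a continuous VASS with two additional features. First, it may have \emph{zero-tests}, which are transitions that leave the counters unchanged and can be taken only when a specified counter is $0$. Second, its counters are grouped into pairs $\{x,\overline{x}\}$, where $\overline{\overline{x}}=x$, and every additive update $\bb$ satisfies $\bb(\overline{x})=-\bb(x)$. A vector is \emph{balanced} if the two counters of each pair sum to $1$. Steps of a paired machine preserve this property.

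The following lemma is a variant of the simulations in~\cite{BH17,BMTZ24}. We prove it in Appendix~\ref{app:tm}.

\begin{lemma}\label{lem:tm}
For every non-deterministic Turing machine $\cT$ there is a constant $c$ with the following property. From an input word $w$ one can compute in polynomial time a paired machine $\cU$, with four pairs of counters and updates bounded by $4$ in absolute value, two states $s_0,s_f$, and a balanced $0/1$-vector $\bff$ such that:
\begin{enumerate}
\item If $s_0(\bff)$ can reach the state $s_f$, then $\cT$ accepts $w$.
\item If $\cT$ accepts $w$ within $N$ steps, then for every $N'\ge c(N+|w|+1)$ there is a run of exactly $N'$ steps from $s_0(\bff)$ to $s_f(\bff)$.
\end{enumerate}
\end{lemma}

In this section, $\cT$ is a machine with an undecidable language and $\cU$ is given by the lemma. Let $\bA\in\cC$ be a $k\times k$ matrix and let $j\in[k]$. We define a $\cC$-continuous VASS $\cU[\bA,j]$ with the same states as $\cU$. For each counter $x$ of $\cU$ it has a register $\bz^x$ of $k$ counters. The counter $\bz^x(j)$ plays the role of $x$, and the others are \emph{dummies}.
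\begin{itemize}
\item An additive transition of $\cU$ acts in the same way on the counters $\bz^x(j)$ and does not touch the dummies.
\item A zero-test of $x$ is replaced by the transition $\bz^x\leftarrow\bA\bz^x$.
\end{itemize}
Let $C_0$ and $C_f$ be the configurations that correspond to $s_0(\bff)$ and $s_f(\bff)$, with all dummies equal to $0$.

A run from $C_0$ is \emph{faithful} if $\bA$ is only ever applied to registers that hold $\bzero$. The dummies stay $0$ in such a run, so faithful runs correspond exactly to runs of $\cU$. In an unfaithful run, the \emph{first violation} applies $\bA$ to a register that holds $\lambda\be_j$ with $\lambda>0$.

If $\cT$ accepts $w$, then $C_0$ reaches $C_f$. Conversely, if a faithful run reaches the state $s_f$, then $\cT$ accepts $w$. To prove one of our problems undecidable, it therefore suffices to choose $\bA$ and $j$ so that every run from $C_0$ that meets the corresponding objective is faithful. The simplest instance is the following argument from~\cite{BR21,Bal24}.

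\begin{proposition}\label{prop:negative}
If $\cC$ contains a matrix with a negative entry, then all three problems are undecidable for $\cC$.
\end{proposition}
\begin{proof}
Suppose $\bA(i,j)<0$. A first violation in $\cU[\bA,j]$ would make a counter negative. Hence all runs from $C_0$ are faithful, and state-reachability is undecidable.
\end{proof}

\subsection{Coverability for classes with leaky matrices}

The result of this subsection is the following.

\begin{theorem}\label{thm:leaky}
If a non-negative class $\cC$ contains a leaky matrix, then coverability and reachability are undecidable for $\cC$.
\end{theorem}

We first find a leaky matrix of a special form in $\cC$, and then use it for zero-tests.

\subsubsection*{Stage 1: Finding a drain.}
Let $\hC$ be the set of all products $\bP\bA$, where $\bA\in\cC$ and $\bP$ is a permutation matrix.

\begin{lemma}\label{lem:closure}
The set $\hC$ is a class, and every $\bM\in\hC$ satisfies $\bM^n\in\cC$ for some $n\ge1$.
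\end{lemma}
\begin{proof}
Closure under extension and renaming is clear. For multiplication we have
\[
(\bP\bA)(\bR\bB)=(\bP\bR)\,(\bR^{-1}\bA\bR)\,\bB ,
\]
where $\bR^{-1}\bA\bR\in\cC$ by renaming. By induction, the same identity gives $(\bP\bA)^n=\bP^n\bA_n$ for some $\bA_n\in\cC$. Choose $n\ge1$ with $\bP^n=\bI$.
\end{proof}

A \emph{drain} of a non-negative matrix is a component whose block $\bB$ has one of two forms:
\begin{description}
\item[(D1)] $\bB=(a)$ with $0\le a<1$;
\item[(D2)] $\bB$ is positive, has size at least $2$, and $\rho(\bB)\le1$.
\end{description}
A matrix with a drain is leaky, and a drain of a matrix is also a drain of all its positive powers.

\begin{lemma}\label{lem:drain}
Let $\cC$ be a non-negative class. If $\hC$ contains a leaky matrix, then $\cC$ contains a matrix with a drain.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:closure} it suffices to find a matrix with a drain in $\hC$. Let $\bM\in\hC$ have a component $K$ such that $\bB=\bM_K$ is not a permutation matrix and $\rho(\bB)\le1$. If $|K|=1$, then $K$ is a drain of type (D1).

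Otherwise take $h$ and $K_0,\dots,K_{h-1}$ from (PF2). If some $K_i$ has at least two elements, then for large $m$ it is a drain of $\bM^{hm}$ of type (D2).

In the remaining case every $K_i$ is a singleton, so the graph of $\bB$ is a simple cycle of length $h$. The product of its weights is $\rho(\bB)^h\le1$, and the weights are not all $1$. Hence some edge $j\to i$ of the cycle has weight $a<1$. Let $\bP$ be the permutation matrix that moves each index of $K$ to its predecessor on the cycle and fixes all other indices. Then $(\bP\bM)(j,j)=a$. Let $E$ be the set of indices outside $K$ that are reachable from $K$ in the graph of $\bM$. As $K$ is a component, $\bM[E]\subseteq E$ and $\bM[\{j\}]\subseteq\{i\}\cup E$. Therefore $(\bP\bM)[E]\subseteq E$ and $(\bP\bM)[\{j\}]\subseteq\{j\}\cup E$. So $\{j\}$ is a component of $\bP\bM\in\hC$, and it is a drain of type (D1).
\end{proof}

\subsubsection*{Stage 2: Zero-tests from a drain.}

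\begin{proof}[Proof of Theorem~\ref{thm:leaky}]
By Lemma~\ref{lem:drain}, some $\bA\in\cC$ has a drain $K$. Let $\bB=\bA_K$ and pick $j\in K$. We show that every run of $\cU[\bA,j]$ from $C_0$ that covers $C_f$ is faithful.

Throughout the run, the support of each register consists of indices reachable from $j$. No such index outside $K$ has an edge into $K$. Hence applying $\bA$ to $\bz^x$ replaces $\bz^x_K$ by $\bB\bz^x_K$. Take $\bw$ from (PF1), scaled so that $\bw(j)=1$, and define
\[
\Phi=\sum_x\bw^\top\bz^x_K ,
\]
where $x$ ranges over the eight counters of $\cU$. Initially $\Phi=4$. Additive transitions preserve $\Phi$, because the machine is paired. An application of $\bA$ multiplies one summand by $\rho(\bB)\le1$. So $\Phi$ never increases.

At the end of the run, $\sum_x\bz^x(j)\ge4$. Since $\bw$ is positive, it follows that $\Phi=4$ throughout the run, and that all dummies with index in $K\setminus\{j\}$ are $0$ at the end.

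Suppose the run has a first violation, in the register $\bz^x$. If the drain is of type (D1), this step strictly decreases $\Phi$, a contradiction. If it is of type (D2), the step makes all dummies of $\bz^x$ with index in $K\setminus\{j\}$ positive. Additive transitions do not touch them, and further applications of the positive matrix $\bB$ keep them positive. This is again a contradiction.
\end{proof}

Lemma~\ref{lem:drain} also describes the classes that remain.

\begin{corollary}\label{cor:matching}
If $\cC$ is leak-free, then so is $\hC$, and every matrix of $\cC$ has non-zero permanent. Conversely, a class of non-negative integer matrices with non-zero permanent is leak-free.
\end{corollary}
\begin{proof}
Let $\cC$ be leak-free. Then $\hC$ is leak-free by Lemma~\ref{lem:drain}. Suppose $\bA\in\cC$ has permanent zero, so that $|\bA[S]|<|S|$ for some $S$. Choose a permutation matrix $\bP$ with $(\bP\bA)[S]\subsetneq S$, and an index $x\in S\setminus(\bP\bA)[S]$. In the graph of $\bP\bA$, every non-empty path from $x$ ends in $(\bP\bA)[S]$. So $\{x\}$ is a component with block $(0)$, and $\bP\bA\in\hC$ is leaky, a contradiction.

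Now let $\bA$ be a non-negative integer matrix with non-zero permanent. Every index lies on a cycle, so the block $\bB$ of any component has all row sums and column sums at least $1$. By (PF1), either $\rho(\bB)>1$ or all row sums equal $1$. In the latter case $\bB$ is a permutation matrix.
\end{proof}

\subsection{Reachability for classes with a non-permutation matrix}

\begin{theorem}\label{thm:undec-reach}
If $\cC$ is not a permutation class, then reachability is undecidable for $\cC$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:negative} and Theorem~\ref{thm:leaky} we may assume that $\cC$ is leak-free. Let $\bB\in\cC$ be a matrix that is not a permutation matrix. By Corollary~\ref{cor:matching}, some $\bP\bB$ is a self-loop matrix, and clearly $\bP\bB\ne\bI$. By Lemma~\ref{lem:closure}, a positive power $\bA$ of $\bP\bB$ lies in $\cC$. It is a self-loop matrix whose graph contains that of $\bP\bB$.

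Suppose $\bA(i,j)>0$ for some $i\ne j$. A first violation in $\cU[\bA,j]$ makes a dummy with index $i$ positive. Since $\bA(i,i)>0$, this dummy stays positive forever, and $C_f$ cannot be reached.

Otherwise $\bP\bB$ and $\bA$ are diagonal, and $\bA\neq\bI$. As $\bA$ is not leaky, its diagonal entries are at least $1$, and so $\bA(j,j)>1$ for some $j$. In $\cU[\bA,j]$ the sum $\sum_x\bz^x(j)$ never decreases, and a first violation strictly increases it. The sum is $4$ in both $C_0$ and $C_f$. In both cases, therefore, every run from $C_0$ to $C_f$ is faithful.
\end{proof}

\section{Decidability results and complexity upper bounds}\label{sec:dec}

All matrices in this section are non-negative.

\subsection{State-reachability for shift-free classes}\label{subsec:support}

\begin{theorem}\label{thm:state-upper}
State-reachability is in \PSPACE{} for non-negative classes, and in \NP{} for shift-free classes.
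\end{theorem}

The \PSPACE{} bound is due to~\cite{Bal24}, and we use a version of its support abstraction. A transition $t=(p,\bA,\bb,q)$ is \emph{enabled at} a set $S$ of counters if $\{x:\bb(x)<0\}\subseteq\bA[S]$. We put
\[
t[S]=\bA[S]\cup\supp{\bb}.
\]

\begin{lemma}\label{lem:support}
Let $t=(p,\bA,\bb,q)$ be a transition and let $\bu\ge\bzero$.
\begin{enumerate}
\item[(a)] If $p(\bu)\act{\alpha t}q(\bv)$ and $\supp{\bu}\subseteq S$, then $t$ is enabled at $S$ and $\supp{\bv}\subseteq t[S]$.
\item[(b)] If $t$ is enabled at $S=\supp{\bu}$, then for all sufficiently small fractions $\alpha$ there is a step $p(\bu)\act{\alpha t}q(\bv)$ with $\supp{\bv}=t[S]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $\supp{\bA\bu}\subseteq\bA[S]$. If $\bb(x)<0$, then $\bv(x)\ge0$ forces $(\bA\bu)(x)>0$. Both claims follow.

(b) For small $\alpha$, the vector $\bA\bu+\alpha\bb$ is positive on $\bA[S]$. Outside $\bA[S]$ it equals $\alpha\bb$, which is non-negative there.
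\end{proof}

The \emph{support graph} of a machine has the vertices $(p,S)$ with $p\in Q$ and $S\subseteq[d]$. It has an edge $(p,S)\to(q,t[S])$ for each transition $t$ from $p$ to $q$ that is enabled at $S$. By Lemma~\ref{lem:support} and induction, $p(\bu)$ can reach the state $q$ if and only if the support graph has a path from $(p,\supp{\bu})$ to a vertex with state $q$.

\begin{proof}[Proof of Theorem~\ref{thm:state-upper}]
The support graph can be searched in polynomial space. If the class is shift-free, then for every matrix $\bA$ and set $S$, either $\bA[S]=S$ or $|\bA[S]|>|S|$. Hence for every transition $t$, either $t[S]=S$ or $|t[S]|>|S|$. So the set changes at most $d$ times along any path, and a simple path has at most $(d+1)|Q|$ vertices. Such a path can be guessed and checked in polynomial time.
\end{proof}

\subsection{Coverability for leak-free self-loop classes}

\begin{theorem}\label{thm:np}
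There is a single \NP{} algorithm that decides coverability for all leak-free self-loop classes.
\end{theorem}

Fix a leak-free self-loop class $\cC$ and a $\cC$-continuous VASS $\cM=(Q,T)$ with $d$ counters. Since the matrices are non-negative, we can split each transition into a matrix part followed by an additive part. We therefore assume that every transition $(p,\bA,\bb,q)$ has $\bb=\bzero$ or $\bA=\bI$.

Non-negativity also gives \emph{monotonicity}. If $p(\bu)$ reaches $q(\bv)$ and $\bu'\ge\bu$, then the same transitions and fractions lead from $p(\bu')$ to some $q(\bv')$ with $\bv'\ge\bv$. In particular, the covering relation is transitive.

Our plan is to define accelerated cycles, called jumps, that are described by linear constraints. We show that jumps are sound for coverability, and that polynomially many steps and jumps always suffice.

\subsubsection*{Jumps.}
A \emph{stable pair} at a state $p$ is a pair $(U,S)$, where $U$ is the set of transitions of some non-empty closed walk through $p$ in the control graph, and $S\subseteq[d]$ satisfies $t[S]=S$ for all $t\in U$. A counter $x\in S$ is \emph{additive} if every matrix $\bA$ occurring in $U$ satisfies
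\[
\bA(x,x)=1\qquad\text{and}\qquad\bA(x,y)=0\quad\text{for all }y\in S\setminus\{x\}.
\]
The other counters of $S$ are \emph{pumped}. We write $X$ for the set of additive counters and $Y$ for the set of pumped counters.

There is a \emph{jump} $p(\bu)\Rightarrow p(\bv)$ if, for some stable pair $(U,S)$ at $p$ and some positive rationals $(\gamma_t)_{t\in U}$,
\begin{equation}\label{eq:jump}
\supp{\bu}=\supp{\bv}=S\qquad\text{and}\qquad\bv_X=\bu_X+\sum_{t\in U}\gamma_t\,(\bb_t)_X ,
\end{equation}
where $\bb_t$ is the additive update of $t$. A jump may thus give arbitrary positive values to the pumped counters. We will use two observations.
\begin{description}
\item[(O1)] Suppose $t\in U$ is applied with fraction $\alpha$ to a vector with support inside $S$. Then the result has support inside $S$, and each $x\in X$ changes by exactly $\alpha\bb_t(x)$.
\item[(O2)] Let $a\in(0,1]$ be a rational lower bound on the diagonal entries of the matrices of $\cM$, and let $b$ be an integer bound on the absolute values in its additive updates. Applying a transition to a non-negative vector turns a counter value $\eta$ into at least $a\eta-b$. Put $L(N,H)=a^{-N}(H+1+Nb)$ for $N,H\ge0$. A counter with value at least $L(N,H)$ then stays above $H$ during the next $N$ steps, and in particular blocks none of them.
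\end{description}

\subsubsection*{Soundness of jumps.}
The next lemma is the only place in this subsection where leak-freeness is used.

\begin{lemma}\label{lem:growth}
Let $(U,S)$ be a stable pair, let $t_1\cdots t_\ell$ be a closed walk whose set of transitions is $U$, and let $\bM=\bA_\ell\cdots\bA_1$ be the product of its matrices. If $\bu\ge\bzero$ has support $S$, then $(\bM^n\bu)(y)\to\infty$ for every pumped counter $y$.
\end{lemma}
\begin{proof}
Since $\bM\in\cC$, it is a self-loop matrix that is not leaky. Also $\bM[S]=S$, so $S$ is a union of components of $\bM$. For such a component $K$ we have $(\bM^n\bu)_K\ge(\bM_K)^n\bu_K$. If $\rho(\bM_K)>1$, then by (PF3) all coordinates in $K$ tend to infinity. Otherwise $\bM_K$ is a permutation matrix with positive diagonal and a strongly connected graph. So $\bM_K=(1)$, and the single coordinate in $K$ is non-decreasing in $n$. Consequently there is a $\delta>0$ with $(\bM^n\bu)(z)\ge\delta$ for all $z\in S$ and all $n$.

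It remains to treat a pumped counter $y$ such that $\{y\}$ is a component of $\bM$ with block $(1)$. All the $\bA_i$ are self-loop matrices, so their graphs are subgraphs of the graph of $\bM$. Hence $\{y\}$ is a component of each $\bA_i$, and $\bA_i(y,y)\ge1$ because $\bA_i$ is not leaky. From $1=\bM(y,y)\ge\prod_i\bA_i(y,y)$ we get $\bA_i(y,y)=1$ for all $i$. As $y$ is pumped, we must have $\bA_i(y,z)>0$ for some $i$ and some $z\in S\setminus\{y\}$. Then $\bM(y,z)>0$, and
\[
(\bM^{n+1}\bu)(y)\ge(\bM^n\bu)(y)+\bM(y,z)\,\delta\qquad\text{for all }n.\qedhere
\]
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
If $p(\bu)\Rightarrow p(\bv)$, then $p(\bu)$ covers $p(\bv)$.
\end{lemma}
\begin{proof}
Let $(U,S)$ and $(\gamma_t)$ be as in~\eqref{eq:jump}. Take a closed walk $t_1\cdots t_\ell$ from $p$ whose set of transitions is $U$. Let $\bb_1,\dots,\bb_\ell$ be its additive updates and $\bM$ the product of its matrices. Dividing each $\gamma_t$ equally among the occurrences of $t$ gives positive rationals $g_i$ with $\bv_X-\bu_X=\sum_ig_i(\bb_i)_X$. Choose an integer $m\ge\max_i g_i$ such that
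\[
\frac1m\sum_{i=1}^{\ell} g_i|\bb_i(x)|<\min(\bu(x),\bv(x))\qquad\text{for all }x\in X .
\]

A \emph{round of weight} $\beta\in(0,1/m]$ fires $t_1,\dots,t_\ell$ with the fractions $\beta g_1,\dots,\beta g_\ell$. Consider any sequence of rounds of total weight $1$, started in $p(\bu)$. By (O1), the counters outside $S$ stay $0$. Between rounds, each $x\in X$ lies between $\bu(x)$ and $\bv(x)$. By the choice of $m$ it stays positive inside the rounds, and it ends at $\bv(x)$. So we only have to choose the weights to take care of the pumped counters.

Let $H$ be the largest entry of $\bv$ and let $L=L(m\ell,H)$. By Lemma~\ref{lem:growth} there is an $n\ge1$ with $(\bM^n\bu)(y)>L$ for all $y\in Y$. We start with $n$ rounds of weight $\varepsilon$. The $n\ell$ vectors computed along the way depend continuously on $\varepsilon$. At $\varepsilon=0$ they are all positive on $S$, and the last one is $\bM^n\bu$. Hence for a small enough positive rational $\varepsilon<\min(1/m,1/n)$ these rounds form a run, at whose end all pumped counters exceed $L$.

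We finish with $m$ rounds of weight $(1-n\varepsilon)/m$. These take $m\ell$ steps, so by (O2) the pumped counters stay above $H$. The final vector is therefore at least $\bv$.
\end{proof}

\subsubsection*{Short witnesses.}
A \emph{drop} leads from $p(\bu)$ to any configuration $p(\bv)$ with $\bv\le\bu$. A \emph{move} is a step, a jump or a drop.

Every run splits into at most $|Q|$ cyclic runs, possibly empty, separated by single steps. To see this, cut the run at the last visit to its first state, take one step, and continue in the same way. We call this the \emph{cycle decomposition}.

\begin{lemma}\label{lem:few-changes}
A run along which the support changes at most $d$ times can be replaced by at most $2(d+1)|Q|$ moves with the same endpoints.
\end{lemma}
\begin{proof}
First consider a run with constant support $S$. Each of its transitions $t$ satisfies $t[S]=S$. Indeed, if $\bb_t=\bzero$ then $t[S]$ is the support after the step. If the matrix of $t$ is the identity, then $\bb_t$ is a multiple of the difference of two vectors with support $S$.

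By (O1), every non-empty cyclic run with constant support is thus a jump, where $\gamma_t$ is the sum of the fractions with which $t$ is fired. The cycle decomposition turns a run with constant support into at most $2|Q|-1$ moves. The given run consists of at most $d+1$ such runs and at most $d$ further steps.
\end{proof}

\begin{lemma}[Completeness]\label{lem:complete}
Every cyclic run can be replaced by at most $4(d+1)|Q|+2$ moves with the same endpoints.
\end{lemma}
\begin{proof}
Let the run go from $p(\bu)$ to $p(\bw)$ by firing $t_1,\dots,t_\ell$ with the fractions $\alpha_1,\dots,\alpha_\ell$, where $\ell\ge1$. Let $\bb_i$ be the additive update of $t_i$ and let $U=\{t_1,\dots,t_\ell\}$. We construct a run with growing support, then a jump, then a run with shrinking support, and finally a drop.

\emph{Step 1: The forward phase.}
By Lemma~\ref{lem:support}(a), the walk $t_1\cdots t_\ell$ can be followed in the support graph from every $(p,S')$ with $S'\supseteq\supp{\bu}$. As all matrices are self-loop matrices, $t[S']\supseteq S'$ for all $t$ and $S'$. So the walk can be repeated indefinitely from $(p,\supp{\bu})$, and the set can only grow. The set $S$ obtained after $d$ repetitions is not changed by a further repetition. Hence $t_i[S]=S$ for all $i$, and $(U,S)$ is a stable pair at $p$. Let $X$ and $Y$ be its additive and pumped counters.

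By Lemma~\ref{lem:support}(b), the $d$ repetitions can be realized with arbitrarily small fractions. This gives a run from $p(\bu)$ to some $p(\bu')$ with $\supp{\bu'}=S$, along which the support only grows. We choose the fractions so that, for each $i$, the total $\beta_i$ of the $d$ fractions used at position $i$ is less than $\alpha_i/2$. Since $\supp{\bu}\subseteq S$, (O1) applies both to this run and to the original one. So
\begin{equation}\label{eq:additive}
\bu'_X=\bu_X+\sum_i\beta_i(\bb_i)_X\qquad\text{and}\qquad\bw_X=\bu_X+\sum_i\alpha_i(\bb_i)_X .
\end{equation}

\emph{Step 2: The backward phase.}
Restrict the original run to $X$ and read it backwards. By (O1), this is a run of a continuous VASS from $\bw_X$, with the updates $-(\bb_\ell)_X,\dots,-(\bb_1)_X$. Applying both parts of Lemma~\ref{lem:support} to it, we obtain fractions $\delta_i<\alpha_i/2$ and non-negative vectors $\bz_\ell,\dots,\bz_0$ on $X$ such that
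\[
\bz_\ell=\bw_X,\qquad\bz_{i-1}=\bz_i-\delta_i(\bb_i)_X,\qquad\supp{\bz_{i-1}}=\supp{\bz_i}\cup\supp{(\bb_i)_X}.
\]
We claim that $\bz_0(x)>0$ for all $x\in X$. This is clear if $\bb_i(x)\ne0$ for some $i$. Otherwise $\bz_0(x)=\bw(x)=\bu(x)=\bu'(x)>0$ by~\eqref{eq:additive}.

\emph{Step 3: Joining the phases.}
Let $H$ be the largest entry of $\bw$. Let $\bv$ be equal to $\bz_0$ on $X$, to $L(\ell,H)$ on $Y$, and to $0$ elsewhere. Then $\supp{\bv}=S$, and~\eqref{eq:additive} gives
\[
\bv_X=\bu'_X+\sum_i(\alpha_i-\beta_i-\delta_i)(\bb_i)_X .
\]
All coefficients are positive, so $p(\bu')\Rightarrow p(\bv)$.

From $p(\bv)$, fire $t_1,\dots,t_\ell$ with the fractions $\delta_1,\dots,\delta_\ell$. By (O1), the counters in $X$ pass through $\bz_0,\dots,\bz_\ell$ and the counters outside $S$ stay $0$. By (O2), the counters in $Y$ stay above $H$. So this is a run along which the support only shrinks, and its final vector is at least $\bw$. A drop then leads to $p(\bw)$. The claim follows by applying Lemma~\ref{lem:few-changes} to the two runs that we have constructed.
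\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
If $p(\bu)$ covers $q(\bv)$, then by the cycle decomposition and Lemma~\ref{lem:complete} there is a sequence of $O(d|Q|^2)$ moves from $p(\bu)$ to $q(\bv)$. Conversely, if there is any such sequence, then $p(\bu)$ covers $q(\bv)$ by Lemma~\ref{lem:sound} and transitivity.

The algorithm guesses the intermediate states, the kind of each move, the transition of each step and the pair $(U,S)$ of each jump. It checks that each pair is stable. The condition on $U$ just says that its transitions form a strongly connected graph containing the current state. What remains is a system of linear equations and of strict and non-strict linear inequalities, whose unknowns are the intermediate vectors, the fractions and the numbers $\gamma_t$. This system has polynomial size, and its solvability over $\qn$ can be decided in polynomial time. The algorithm does not depend on $\cC$.
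\end{proof}

\subsection{Coverability for all leak-free classes}

\begin{theorem}\label{thm:nexp}
Coverability is in \NEXP{} for every leak-free class $\cC$.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:matching}, $\hC$ is leak-free. Its self-loop matrices therefore form a leak-free self-loop class $\cC'$. Let $\cM=(Q,T)$ be a $\cC$-continuous VASS with $d$ counters. By the same corollary, for each transition $t=(p,\bA,\bb,q)$ we can find a permutation matrix $\bP_t$ with $\bP_t\bA\in\cC'$.

We build a machine $\cM'$ whose states are the pairs $(p,\bR)$, where $p\in Q$ and $\bR$ is a $d\times d$ permutation matrix. The configuration $(p,\bR)(\bR\bu)$ represents $p(\bu)$. For each $t=(p,\bA,\bb,q)$ and each $\bR$, the machine $\cM'$ has the transition
\[
\big((p,\bR),\ \ \bR(\bP_t\bA)\bR^{-1},\ \ \bR\bP_t\bb,\ \ (q,\bR\bP_t)\big).
\]
Its matrix lies in $\cC'$ by renaming. With fraction $\alpha$ it maps $\bR\bu$ to $\bR\bP_t(\bA\bu+\alpha\bb)$, which is non-negative exactly when $\bA\bu+\alpha\bb$ is. Hence $p(\bu)$ covers $q(\bv)$ in $\cM$ if and only if $(p,\bI)(\bu)$ covers $(q,\bR)(\bR\bv)$ in $\cM'$ for some $\bR$. The machine $\cM'$ has $d!\,|Q|$ states and $d!\,|T|$ transitions. We guess $\bR$ and apply Theorem~\ref{thm:np} to this instance of exponential size.
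\end{proof}

If the number of counters is fixed, the same proof places coverability in \NP{} for every leak-free class.

\section{Complexity lower bounds}\label{sec:lower}

State-reachability, and hence each of the three problems, is \NP-hard already for the identity class~\cite{BH17}. Indeed, given a formula in conjunctive normal form, take one counter per literal. Starting from $\bzero$, a machine increments one literal of each variable and then decrements one literal of each clause. It can do so exactly when the formula is satisfiable. We now prove the two remaining lower bounds.

\subsection{State-reachability for classes with shifting matrices}

\begin{theorem}\label{thm:pspace-hard}
If a non-negative class $\cC$ contains a shifting matrix, then state-reachability is \PSPACE-hard for $\cC$.
\end{theorem}
\begin{proof}
As in~\cite{Bal24}, we reduce from state-reachability in Boolean programs. These are finite automata that can test and set Boolean variables, and the problem is \PSPACE-hard~\cite{GY13}.

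Let $\bA\in\cC$ satisfy $\bA[S_0]\ne S_0$ and $|\bA[S_0]|\le|S_0|$. Then there is an index $i_0\in S_0\setminus\bA[S_0]$. After extending $\bA$ by one dimension, we can choose a set $S_1\supseteq\bA[S_0]$ with $|S_1|=|S_0|$ and $i_0\notin S_1$. Pick $i_1\in S_1\setminus S_0$. Let $\bP$ be the matrix of an involution that exchanges $S_0\setminus S_1$ with $S_1\setminus S_0$ and fixes all other indices. The matrices $\bA_0=\bA$ and $\bA_1=\bP\bA\bP^{-1}$ lie in $\cC$, and $\bA_a[S_a]\subseteq S_{1-a}$ for both $a\in\{0,1\}$.

Each Boolean variable gets its own register, and the support $S_a$ represents the value $a$. A variable with initial value $a$ starts with the vector $\bone_{S_a}$. By Subsection~\ref{subsec:support} it suffices to simulate the program in the support graph.
\begin{itemize}
\item To test for the value $a$, use the identity matrix and the update $-\be_{i_a}$. This transition is enabled at $S_a$ but not at $S_{1-a}$, and it maps $S_a$ to itself.
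\item To set the value to $1-a$, either test for $1-a$, or test for $a$ and then apply the matrix $\bA_a$ with the update $\bone_{S_{1-a}}$. The last transition is always enabled, and it maps $S_a$ to $\bA_a[S_a]\cup S_{1-a}=S_{1-a}$.
\end{itemize}
A state of the program is thus reachable in the program if and only if it is reachable in the support graph.
\end{proof}

\subsection{Coverability for classes with a zero diagonal entry}

\begin{theorem}\label{thm:nexp-hard}
If a non-negative class $\cC$ is not a self-loop class, then coverability is \NEXP-hard for $\cC$, even when numbers are written in unary.
\end{theorem}

Let $\cT$ be a non-deterministic Turing machine that runs in exponential time, let $w$ be an input, and take $\cU$, $s_0$, $s_f$ and $\bff$ from Lemma~\ref{lem:tm}. For a suitable $n$ polynomial in $|w|$, the machine $\cT$ accepts $w$ if and only if $s_0(\bff)$ reaches the state $s_f$ in exactly $2^n$ steps. We construct a $\cC$-continuous VASS $\cM$ with $n$ nested loops. The innermost body simulates one step of $\cU$, and each loop is meant to execute its body twice.

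\subsubsection*{The counters.}
By renaming, $\cC$ contains a $k\times k$ matrix $\bA$ with $\bA(1,1)=0$. Let $D$ be a positive integer such that $D\bA\be_1$ is an integer vector. The machine $\cM$ has the counters of $\cU$, \emph{controlling counters} $r_0,\dots,r_n$, and registers $F_1,\dots,F_n$ of $k$ counters each, called \emph{fuses}. A fuse is \emph{armed} if it holds the vector $\ba=(D+1)\be_1$.

\subsubsection*{The transitions.}
For each state $s$ of $\cU$, the machine $\cM$ has the states $(s,\lin)$, $(s,\lout_i)$ for $0\le i\le n$, and $(s,\lmid_i)$ for $1\le i\le n$. Its transitions are organized in levels.

At level $0$, each transition of $\cU$ from $s$ to $s'$ yields two consecutive transitions, which lead from $(s,\lin)$ through a fresh state to $(s',\lout_0)$. Both use the identity matrix.
\begin{itemize}
\item For an additive transition with update $\bb$, the two updates are $\bb$ and $2\be_{r_0}$.
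\item For a zero-test of $x$, the two updates are $\be_{r_0}-\be_{\overline{x}}$ and $\be_{r_0}+\be_{\overline{x}}$.
\end{itemize}
At level $i\in[n]$ there are three transitions for each state $s$ of $\cU$:
\[
\begin{array}{lll}
\again_i: & (s,\lout_{i-1})\to(s,\lmid_i), & r_{i-1}\mathrel{-}=2,\quad r_i\mathrel{+}=1,\quad F_i\mathrel{-}=\be_1;\\[3pt]
\blow_i: & (s,\lmid_i)\to(s,\lin), & F_i\leftarrow\bA F_i;\\[3pt]
\done_i: & (s,\lout_{i-1})\to(s,\lout_i), & r_{i-1}\mathrel{-}=2,\quad r_i\mathrel{+}=1,\quad F_i\mathrel{+}=\ba-D\bA\be_1 .
\end{array}
\]
The transitions $\again_i$ and $\done_i$ use the identity matrix. In each of them, the three changes form a single additive update and are scaled by the same fraction. The additive update of $\blow_i$ is $\bzero$.

\subsubsection*{Correctness.}
An \emph{$i$-run} is a run from a state $(s,\lin)$ to a state $(s',\lout_i)$ that uses only transitions of level at most $i$. A vector $\bz$ is \emph{$i$-ready} if its restriction to the counters of $\cU$ is balanced, the fuses $F_1,\dots,F_i$ are armed, and $r_0=\dots=r_i=0$. We write $\bz\langle\bu'\rangle$ for the vector obtained from $\bz$ by giving the counters of $\cU$ the values $\bu'$.

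\begin{lemma}[Fuse Lemma]\label{lem:fuse}
Let $0\le i\le n$, and let $\bz$ be an $i$-ready vector in which the counters of $\cU$ have the values $\bu$. For all states $s,s'$ of $\cU$ and all vectors $\bz'$, the following are equivalent.
\begin{enumerate}
\item[(1)] There is an $i$-run from $(s,\lin)(\bz)$ to $(s',\lout_i)(\bz')$, and $\bz'(r_i)\ge2$.
\item[(2)] We have $\bz'=\bz\langle\bu'\rangle+2\be_{r_i}$ for some $\bu'$ such that $\cU$ has a run of exactly $2^i$ steps from $s(\bu)$ to $s'(\bu')$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $i$. A $0$-run consists of the two transitions that come from one transition of $\cU$. For an additive transition, the first step is an arbitrary firing of that transition, and the run ends with $r_0\ge2$ exactly when the second fraction is $1$. For a zero-test of $x$, the run ends with $r_0\ge2$ exactly when both fractions are $1$. This is possible exactly when $\bu(\overline{x})\ge1$, that is, when $\bu(x)=0$, and then the counters of $\cU$ are unchanged. In both cases $r_0$ ends at $2$. This proves the case $i=0$.

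Let $i\ge1$ and assume (1). By the structure of the control graph, the run has the form
\[
\pi_1\ \again_i\ \blow_i\ \pi_2\ \cdots\ \again_i\ \blow_i\ \pi_m\ \done_i\qquad(m\ge1),
\]
where $\pi_1,\dots,\pi_m$ are $(i-1)$-runs. These runs touch neither $F_i$ nor $r_i$.

Suppose the first $\again_i$ is fired with fraction $\alpha$. After the following $\blow_i$, the fuse $F_i$ holds $(D+1-\alpha)\bA\be_1$. The first coordinate of this vector is $0$, so $\again_i$ cannot be fired a second time. Hence $m\le2$. Each firing of $\again_i$ or $\done_i$ increases $r_i$ by its fraction. Since $r_i$ goes from $0$ to at least $2$, we have $m=2$, and both $\again_i$ and $\done_i$ are fired with fraction $1$. Each of them then subtracts $2$ from $r_{i-1}$. So both $\pi_1$ and $\pi_2$ end with $r_{i-1}\ge2$.

The vector $\bz$ is $(i-1)$-ready, so the induction hypothesis applies to $\pi_1$. Its effect is to simulate $2^{i-1}$ steps of $\cU$, to set $r_{i-1}$ to exactly $2$, and to change nothing else. After $\again_i$ and $\blow_i$ the vector is therefore $(i-1)$-ready again, with $r_i=1$ and $F_i=D\bA\be_1$. Now the induction hypothesis applies to $\pi_2$, which simulates another $2^{i-1}$ steps and sets $r_{i-1}$ to $2$. Finally, $\done_i$ yields $r_{i-1}=0$, $r_i=2$ and $F_i=\ba$. This proves (2).

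Conversely, assume (2) and cut the run of $\cU$ into two halves. Simulate the first half using the induction hypothesis, fire $\again_i$ and $\blow_i$ with fraction $1$, simulate the second half, and fire $\done_i$ with fraction $1$. The calculation in the previous paragraph shows that this is an $i$-run that ends in $(s',\lout_i)(\bz')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nexp-hard}]
Let $\bz$ be the $n$-ready vector in which the counters of $\cU$ have the values $\bff$. Every run of $\cM$ from $(s_0,\lin)$ to $(s_f,\lout_n)$ is an $n$-run. By Lemma~\ref{lem:fuse}, the configuration $(s_0,\lin)(\bz)$ covers $(s_f,\lout_n)(2\be_{r_n})$ if and only if $s_0(\bff)$ reaches $s_f$ in exactly $2^n$ steps, that is, if and only if $\cT$ accepts $w$. The machine $\cM$ can be computed in polynomial time, and all numbers in the instance come from a finite set that depends only on $\bA$.
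\end{proof}

We can now collect the results of Section~\ref{sec:prelims}. Theorem~\ref{thm:cov} follows from Proposition~\ref{prop:negative} and Theorems~\ref{thm:leaky} and~\ref{thm:nexp}. Together with Corollary~\ref{cor:matching}, it gives Theorem~\ref{thm:int}. Theorem~\ref{thm:reach} follows from Proposition~\ref{prop:negative}, Theorems~\ref{thm:undec-reach} and~\ref{thm:state-upper}, and the decidability of reachability for permutation classes~\cite{Bal24}. Given \NP-hardness for the identity class, Theorem~\ref{thm:cov-complexity} follows from Theorems~\ref{thm:np}, \ref{thm:nexp} and~\ref{thm:nexp-hard}, and Theorem~\ref{thm:state-complexity} from Theorems~\ref{thm:state-upper} and~\ref{thm:pspace-hard}.

\section{Conclusion}\label{sec:conclusion}

We have determined the decidability and the complexity of reachability, coverability and state-reachability in affine continuous VASS for every class of rational matrices. There are eight types of classes, seven of which occur over the integers. This answers the questions left open in~\cite{Bal24}.

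For integer classes the type can be read off from the generators. For rational classes, leak-freeness is a property of the whole class. For example, $\sm{0&4\\1/2&0}$ is not leaky, but its product with its renamed copy is the leaky matrix $\sm{16&0\\0&1/4}$. We leave open the separate algorithmic question of deciding whether a given finite set of rational matrices generates a leak-free class.

\begin{thebibliography}{99}

\bibitem{ABO26} M.~Ajdar\'ow, A.~R.~Balasubramanian and {\L}.~Orlikowski. Reachability in fixed-dimensional continuous VASS. In \emph{CONCUR}, 2026. arXiv:2606.30042.

\bibitem{Bal24} A.~R.~Balasubramanian. Decidability and complexity of decision problems for affine continuous VASS. In \emph{LICS}, pages 7:1--7:13, 2024. arXiv:2405.11085.

\bibitem{BMTZ24} A.~R.~Balasubramanian, R.~Majumdar, R.~S.~Thinniyam and G.~Zetzsche. Reachability in continuous pushdown VASS. \emph{Proc.\ ACM Program.\ Lang.}, 8(POPL):90--114, 2024.

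\bibitem{BP94} A.~Berman and R.~J.~Plemmons. \emph{Nonnegative Matrices in the Mathematical Sciences}. SIAM, 1994.

\bibitem{BH17} M.~Blondin and C.~Haase. Logics for continuous reachability in Petri nets and vector addition systems with states. In \emph{LICS}, 2017.

\bibitem{BR21} M.~Blondin and M.~Raskin. The complexity of reachability in affine vector addition systems with states. \emph{Log.\ Methods Comput.\ Sci.}, 17(3):3:1--3:31, 2021.

\bibitem{BFP12} R.~Bonnet, A.~Finkel and M.~Praveen. Extending the Rackoff technique to affine nets. In \emph{FSTTCS}, 2012.

\bibitem{CO21} W.~Czerwi\'nski and {\L}.~Orlikowski. Reachability in vector addition systems is Ackermann-complete. In \emph{FOCS}, 2021.

\bibitem{FH15} E.~Fraca and S.~Haddad. Complexity analysis of continuous Petri nets. \emph{Fundam.\ Inform.}, 137(1):1--28, 2015.

\bibitem{GY13} P.~Godefroid and M.~Yannakakis. Analysis of Boolean programs. In \emph{TACAS}, 2013.

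\bibitem{Ler21} J.~Leroux. The reachability problem for Petri nets is not primitive recursive. In \emph{FOCS}, 2021.

\bibitem{LS19} J.~Leroux and S.~Schmitz. Reachability in vector addition systems is primitive-recursive in fixed dimension. In \emph{LICS}, 2019.

\bibitem{Lip76} R.~J.~Lipton. The reachability problem requires exponential space. Technical report, Yale University, 1976.

\bibitem{SS24} S.~Schmitz and L.~Sch\"utze. On the length of strongly monotone descending chains over $\mathbb{N}^d$. In \emph{ICALP}, 2024. arXiv:2310.02847.

\bibitem{SiS95} H.~T.~Siegelmann and E.~D.~Sontag. On the computational power of neural nets. \emph{J.\ Comput.\ Syst.\ Sci.}, 50(1):132--150, 1995.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:tm}}\label{app:tm}

We first replace $\cT$ by a non-deterministic automaton with two stacks over $\{0,1\}$. Its instructions are to push a bit $a$ onto a stack, and to pop $a$ from a stack. The latter is possible only if that stack is non-empty and has $a$ on top. Tape symbols and a bottom marker are encoded by bit strings of a fixed length.

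The automaton starts in a state $s_0$ with empty stacks and pushes the markers and the word $w$. It then simulates $\cT$ in the usual way, keeping the two sides of the tape on the two stacks. If $\cT$ accepts, it empties both stacks and enters $s_f$. An accepting computation of $N$ steps takes $O(N+|w|+1)$ instructions.

We encode a stack by a rational number, using a Cantor-set encoding as in~\cite{SiS95}. With the top bit written first, let
\[
\operatorname{val}(\epsilon)=1,\qquad\operatorname{val}(a\sigma)=\frac{2a+\operatorname{val}(\sigma)}{4}.
\]
All values lie in $(0,1]$. The values of stacks with top bit $0$ lie in $(0,\frac14]$, and those of stacks with top bit $1$ lie in $(\frac12,\frac34]$. Hence a stack with value $\xi$ has top bit $a$ if and only if $4\xi-2a\in(0,1]$, and this number is then its value after the pop.

The paired machine $\cU$ has counters $x_1,x_2$ for the stacks, auxiliary counters $y,h$, and their four partners. We list only the updates of $x_1,x_2,y,h$, since the partners receive the opposite updates. Starting from a balanced vector, this confines all counters to $[0,1]$. Let $\bff$ be the balanced vector with $x_1=x_2=1$ and $y=h=0$.

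An instruction on the stack stored in $x\in\{x_1,x_2\}$ is replaced by four additive transitions, each followed by a zero-test:
\[
\begin{array}{c|ll|ll}
 & \multicolumn{2}{c|}{\text{push } a} & \multicolumn{2}{c}{\text{pop } a}\\
 & \text{update} & \text{test} & \text{update} & \text{test}\\ \hline
1 & -4\be_x+\be_y & x=0 & -2a\be_x+4\be_h & \overline{h}=0\\
2 & 2a\be_y+4\be_h & \overline{h}=0 & -\be_h & h=0\\
3 & -\be_h & h=0 & -\be_x+4\be_y & x=0\\
4 & \be_x-\be_y & y=0 & \be_x-\be_y & y=0
\end{array}
\]
Suppose $x=\xi\in(0,1]$ and $y=h=0$ at the start. Each test determines the fraction of the preceding update.

For a push, the fractions are $\xi/4$, $1/4$, $1$ and $(2a+\xi)/4$. All steps are possible, and the gadget ends with $x=(2a+\xi)/4$ and $y=h=0$.

For a pop, the fractions are $1/4$, $1$, $\xi-a/2$ and $4\xi-2a$. Since fractions must be positive and $y$ cannot exceed $1$, the gadget can be completed if and only if $4\xi-2a\in(0,1]$. It then ends with $x=4\xi-2a$ and $y=h=0$.

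So $\cU$ simulates each stack instruction exactly, in eight steps. This proves the first claim of the lemma. It also shows that an accepting computation of $N$ steps yields a run of $O(N+|w|+1)$ steps from $s_0(\bff)$ to $s_f(\bff)$. We add a loop with update $\bzero$ at $s_f$, so that this run can be padded to any greater length. This proves the second claim. \qed

\end{document}
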